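\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\bT{\mathbb T}
\def\sE{\mathscr E}
\def\sF{\mathscr F}
\def\sA{\mathscr A}
\def\sB{\mathscr B}
\def\sC{\mathscr C}
\def\sJ{\mathscr J}
\def\bs{\mathbf s}
\def\bJ{\mathbf J}
\def\fm{\mathfrak m}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On scale functions of general Dirichlet forms}
\author{Claude}
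\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 31C25, 60J46; Secondary 60G51, 46E35.}

\begin{abstract}
The Dirichlet form of a regular diffusion on an interval is generated by its scale: the smooth functions of the scale form a core. We determine which regular Dirichlet forms are generated in this sense by finitely many functions. Let $k$ be the index (martingale dimension) of the strongly local part, and let $n$ be the topological dimension of the state space. The form has a regular representation on a closed subset of some $\bR^N$ with core $C_c^\infty(\bR^N)$ if and only if $k<\infty$, and the least $N$ lies between $k$ and $k+7$. Such a representation can be reached by a homeomorphism, called a scale function, if and only if also $n<\infty$. Nothing else is assumed about the process. As a consequence, the regular Dirichlet subspaces of Brownian motion on $\bR^d$, or of any symmetric L\'evy process on $\bR^d$, are exactly the spaces generated by proper embeddings of $\bR^d$ into $\bR^{2d+7}$ with locally finite energy. For Brownian motion with $d\geq3$, homeomorphisms of $\bR^d$ do not suffice. We also prove that for $d\geq 2$ every symmetric L\'evy process that is not compound Poisson has a proper regular subspace.
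\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks how much of the notion of scale function survives when the state space is not an interval and the process is not a diffusion. The answer is that a symmetric Markov process has a scale with finitely many components unless one of two dimensions is infinite. We work with Dirichlet forms and follow the terminology of \cite{FOT11,CF12}.

What does a scale function do? A regular diffusion on an interval, with scale $\bs$, speed measure $\fm$ and no killing inside, has the Dirichlet form $\frac12\int(df/d\bs)^2d\bs$ on $L^2(\fm)$. Its domain need not contain the smooth functions, but the smooth compactly supported functions \emph{of $\bs$} form a core. So $\bs$ is a change of coordinates after which the form is the closure of a classical expression on test functions. Li \cite{L22} extended this to increasing scales with jumps and flat pieces. He found a regular representation of the resulting form on a subset of $\bR$, namely a trace of the Brownian form. He also proved that every other regular representation is carried to this one, off a polar set, by a homeomorphism, which he again called the scale function.

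For general forms there is Fukushima's theorem \cite{F71}, which gives a regular representation on the spectrum of a countably generated algebra. Countable systems of coordinates are likewise available; see Hinz and Teplyaev \cite{HT15}. Finite systems whose smooth functions form a core are known on manifolds and on certain finitely ramified fractals, by work of Kigami \cite{K93} and Teplyaev \cite{T08}. An obvious necessary condition is that the \emph{index} of the form be finite; for a diffusion, Hino \cite{H10} identified this number with the martingale dimension. The closest general result that we know is also Hino's \cite{H13a}: a strongly local form of index $k$ admits $k$ functions whose differentials span all others almost everywhere. This does not make them coordinates. For Brownian motion on the circle, $\cos x$ has that property but generates only the even functions.

Our main result, Theorem~\ref{THM31}, says that the obvious condition is sufficient. Every regular Dirichlet form of index $k<\infty$, with arbitrary jumps and killing, has a regular representation on a closed subset of $\bR^{k+7}$ that is the closure of
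\begin{equation}\label{eq:11}
\sum_{i,j}\int\partial_if\,\partial_jf\,d\nu_{ij}+\iint(f(x)-f(y))^2\,\widehat J(dx\,dy)+\int f^2\,d\widehat\kappa
\end{equation}
on $C_c^\infty(\bR^{k+7})$. If the state space has finite topological dimension, then with more coordinates the passage to \eqref{eq:11} is a homeomorphism. No heat kernel estimate, Poincar\'e inequality or irreducibility is needed.

The main application concerns \emph{regular subspaces}, that is, regular Dirichlet forms obtained by shrinking the domain of a given one. Fang, Fukushima and Ying \cite{FFY05} described those of Brownian motion in one dimension by scale functions. This was extended to one-dimensional diffusions in \cite{FHY10,LSY20} and to quasidiffusions in \cite{LY23}. Qian, Ying and Zheng \cite[Theorem~1.2]{QYZ22} proved that, for $1<\alpha\leq2$, the regular subspaces of the $\alpha$-stable process on $\bR$ are the spaces generated by scales of locally finite energy. Li and Ying \cite{LY15} constructed proper regular subspaces of Brownian motion on $\bR^d$ for $d\geq2$, and their characterization is recorded as open in \cite{QYZ22}. Theorem~\ref{THM42} gives a characterization of the same type as that of \cite{QYZ22}, with vector-valued scales, for every form of finite index on a finite-dimensional space. For Brownian motion, $2d+7$ components suffice. One would expect $d$ of them to be enough, but Theorem~\ref{THM45} shows that this fails for all $d\geq3$.

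We then ask when a \emph{proper} regular subspace exists. It always does when the strongly local part is non-zero (Proposition~\ref{PRO51}). For symmetric L\'evy processes, Theorem~\ref{THM52} gives the full answer. On the line, \cite{QYZ22} showed that the $\alpha$-stable process has no proper regular subspace when $\alpha<1$. This rigidity disappears in dimension two and higher, where only compound Poisson processes have none.

The proof of the main theorem adapts three classical devices: the category argument for embeddings in dimension theory \cite{HW41}, Whitney's choice of a direction that is not a secant \cite{W36}, and the averaged retraction onto a skeleton of Federer and Fleming \cite{FF60}, which was brought to Sobolev mappings by Hardt and Lin \cite{HL87} and Haj{\l}asz \cite{Ha94}. The point is that a fine oscillation of a map costs, on average, almost no jump energy. It also costs almost no diffusion energy in directions that the diffusion does not use. Hence any map can be perturbed to have a thin range. A thin range leaves room to write one more function into the map, from which it can be read back by a Lipschitz function.

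The definitions are given in \S\ref{SEC2} and the main theorem is proved in \S\ref{SEC3}. Regular subspaces are characterized in \S\ref{SEC4}, and proper ones are constructed in \S\ref{SEC5}. Examples follow in \S\ref{SEC6}. One computation is postponed to Appendix~\ref{APPA}.

\subsection*{Notations}
Throughout, $E$ is a locally compact separable metric space, $\dim E$ is its covering dimension, and $E_\partial=E\cup\{\partial\}$ is its one-point compactification, with $\partial$ isolated if $E$ is compact. We write $C_c(E)$ and $C_\infty(E)$ for the continuous functions with compact support and those vanishing at infinity. A \emph{$j$-plane} is an affine subspace of dimension at most $j$, and $\aff S$ is the affine hull of $S$. Functions on $\bT^M=\bR^M/\bZ^M$ are identified with periodic functions on $\bR^M$.

\section{Index and scale functions}\label{SEC2}

\subsection{Spaces generated by finitely many functions}

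Let $\fm$ be a fully supported Radon measure on $E$ and $(\sE,\sF)$ a regular Dirichlet form on $L^2(E,\fm)$. Elements of $\sF$ are taken quasi-continuous and equal to $0$ at $\partial$. Put
\[
\|u\|^2:=\sE_1(u,u),\qquad \sC:=\sF\cap C_c(E),\qquad \sB:=\sF\cap C_\infty(E).
\]
With the norm $\|u\|+\|u\|_\infty$, $\sB$ is a Banach space, and $\sC$ is dense in it by \cite[Theorem~1.4.2]{FOT11}. A \emph{cut-off} is a member of $\sC$ with values in $[0,1]$. If $K\subset U$ with $K$ compact and $U$ open, there is a cut-off supported in $U$ and equal to $1$ near $K$.

We use the Beurling--Deny decomposition and the chain rule from \cite[\S3.2]{FOT11} and \cite[\S4.3]{CF12}. Let $\Gamma(u,v):=\frac12\mu^c_{\langle u,v\rangle}$ be the energy measure of the strongly local part. For $u=(u_1,\dots,u_M)\in\sF^M$ put $\Gamma(u):=\sum_i\Gamma(u_i,u_i)$, $\|u\|^2:=\sum_i\|u_i\|^2$ and $\Delta u(x,y):=u(x)-u(y)$. If the killing measure and $\fm$ are counted as jumps to $\partial$, the decomposition reads
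\begin{equation}\label{eq:21}
\|u\|^2=\Gamma(u)(E)+\sJ(u),\qquad \sJ(u):=\int_{E_\partial\times E_\partial}|\Delta u|^2\,d\bJ,
\end{equation}
for a $\sigma$-finite measure $\bJ$. Neither $\Gamma(u)$ nor the marginals of $\bJ$ charge polar subsets of $E$, and $\Gamma(u)$ is carried by $\supp u$. If $f\in C^1(\bR^M)$ has bounded gradient and $f(0)=0$, then $f(u)\in\sF$ and
\begin{equation}\label{eq:22}
\Gamma(f(u))=\sum_{i,j}\partial_if(u)\,\partial_jf(u)\,\Gamma(u_i,u_j)\leq|\nabla f(u)|^2\,\Gamma(u).
\end{equation}
In particular $\|f(u)\|\leq\|\nabla f\|_\infty\|u\|$. For $u\in\sF^M$ define
\[
\sF[u]:=\text{the closure in $\sF$ of }\{f(u):f\in C_c^\infty(\bR^M\setminus\{0\})\}.
\]

\begin{lemma}\label{LM21}
\begin{itemize}
\item[\rm(1)] If $f$ is Lipschitz on $\bR^M$ and $f(0)=0$, then $f(u)\in\sF[u]$.
\item[\rm(2)] If $f\in C_c^\infty(\bR^M)$ and $f(0)=0$, then $u\mapsto f(u)$ is continuous from $\sF^M$ to $\sF$. Hence $\{u\in\sF^M:\dist(\varphi,\sF[u])<c\}$ is open for all $\varphi\in\sF$ and $c>0$.
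\end{itemize}
\end{lemma}
\begin{proof}
(1) Cutting off near $0$ and $\infty$ and mollifying, we get $f_j\in C_c^\infty(\bR^M\setminus\{0\})$ with uniformly bounded gradients that tend to $f$ pointwise. Then $f_j(u)$ is bounded in $\sF$ and tends to $f(u)$ in $L^2$. So it tends to $f(u)$ weakly in $\sF$, and $\sF[u]$ is weakly closed.

(2) Let $u^j\to u$ in $\sF^M$. We may pass to a subsequence that converges q.e. By the chain rule,
\[
\Gamma(f(u^j)-f(u))(E)\leq2\|\nabla f\|_\infty^2\|u^j-u\|^2+2\int|\nabla f(u^j)-\nabla f(u)|^2\,d\Gamma(u)\to0.
\]
Moreover $\Delta f(u^j)\to\Delta f(u)$ $\bJ$-a.e., and $|\Delta f(u^j)|\leq\|\nabla f\|_\infty|\Delta u^j|$, where the right side converges in $L^2(\bJ)$. Hence $\sJ(f(u^j)-f(u))\to0$.
\end{proof}

\subsection{Index}

The next definition is Hino's \cite{H10}, applied to the strongly local part.

\begin{definition}
The \emph{index} of $(\sE,\sF)$ is the least $k\in\{0,1,\dots,\infty\}$ such that, for all $M$ and all $u\in\sF^M$, the matrix $\big(d\Gamma(u_i,u_j)/d\Gamma(u)\big)_{i,j}$ has rank at most $k$, $\Gamma(u)$-a.e.
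\end{definition}

Thus a pure jump form has index $0$, and Brownian motion on $\bR^d$ has index $d$.

\begin{lemma}\label{LM23}
The index is unchanged if the $u_i$ are restricted to a dense subspace of $\sF$.
\end{lemma}
\begin{proof}
A non-negative definite matrix has rank at most $k$ if and only if its principal minors of size $k+1$ vanish. If $u^j\to u$ in $\sF^{k+1}$, the matrices of energy measures converge in total variation. Along a subsequence, their densities with respect to a common dominating finite measure converge a.e. Hence the vanishing of the determinant passes to the limit.
\end{proof}

\subsection{Euclidean forms and scale functions}

As in \cite{F71,L22}, a \emph{regular representation} of $(\sE,\sF)$ is a regular Dirichlet form whose algebra of bounded elements is isomorphic to that of $\sF$ by a map preserving the $L^\infty$-norm, the $L^2$-norm and the energy. Two such regular forms are quasi-homeomorphic \cite[Theorem~A.4.2]{FOT11}, and therefore have the same index.

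\begin{definition}
A regular Dirichlet form on a closed set $\widehat E\subset\bR^N$ is \emph{Euclidean} if the restrictions of $C_c^\infty(\bR^N)$ to $\widehat E$ form a core. A \emph{scale function} of $(\sE,\sF)$ with $N$ components is a homeomorphism $\bs$ of $E$ onto a closed subset of $\bR^N$ such that $\{f\circ\bs:f\in C_c^\infty(\bR^N)\}$ is a dense subspace of $\sF$.
\end{definition}

By \eqref{eq:21} and \eqref{eq:22}, a Euclidean form is the closure of an expression \eqref{eq:11}. The image of $(\sE,\sF)$ under a scale function is a Euclidean regular representation.

\section{Euclidean representations and existence of scale functions}\label{SEC3}

\subsection{Main result}

\begin{theorem}\label{THM31}
Let $(\sE,\sF)$ be a regular Dirichlet form on $L^2(E,\fm)$ of index $k$, and let $n=\dim E$.
\begin{itemize}
\item[\rm(1)] It has a Euclidean regular representation if and only if $k<\infty$. In that case it has one in $\bR^{k+7}$, and none in $\bR^N$ with $N<k$.
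\item[\rm(2)] It has a scale function if and only if $k<\infty$ and $n<\infty$. In that case it has one with $N$ components for every $N\geq n+\max(n,k)+7$.
\end{itemize}
\end{theorem}

The theorem will be deduced from the fact that generic coordinates work.

\begin{proposition}\label{PRO32}
\begin{itemize}
\item[\rm(1)] If $N\geq k+7$, then $\sF[u]=\sF$ for all $u$ in a dense $G_\delta$ subset of $\sB^N$.
\item[\rm(2)] If $N\geq n+\max(n,k)+7$, then $u$ is injective on $E_\partial$ for all $u$ in a dense $G_\delta$ subset of $\sB^N$.
\end{itemize}
\end{proposition}

We first prepare four lemmas.

\subsection{Oscillating perturbations}

The first lemma bounds the average cost of a fine oscillation. It is proved in Appendix~\ref{APPA}.

\begin{lemma}\label{LM33}
Let $u\in\sC^M$, let $\theta$ be a cut-off, let $\delta>0$, and let $Q$ be a bounded Borel function in $H^1(\bT^M)$. Put
\[
h_z:=\delta\,\theta\,Q(u/\delta+z),\qquad z\in\bT^M.
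\]
For a.e. $z$, the function $h_z$ agrees $\fm$-a.e. with an element of $\sF$, and
\begin{align}
\int\Gamma(h_z)(E)\,dz&\leq2\|Q\|_{H^1}^2\Big(\int\theta^2\,d\Gamma(u)+\delta^2\|\theta\|^2\Big),\label{eq:31}\\
\int\sJ(h_z)\,dz&\leq2\|Q\|_{H^1}^2\Big(\int\big(|\Delta u|^2\wedge4\delta^2\big)\,d\bJ+\delta^2\|\theta\|^2\Big).\label{eq:32}
\end{align}
In particular, the left side of \eqref{eq:32} tends to $0$ as $\delta\to0$.
\end{lemma}

The second lemma is an explicit retraction of $\bR^N$ onto the two-dimensional skeleton of a cubical lattice.

\begin{lemma}\label{LM34}
Let $N\geq3$. There is a Borel map $P:\bT^N\to[-\frac12,\frac12]^N$ with components in $H^1(\bT^N)$ such that, for every $y\in\bR^N$, at most two coordinates of $y+P(y)$ lie outside $\bZ+\frac12$. There are also Lipschitz functions $Q_j:\bT^N\to[0,1]$ such that $\|Q_j\|_{H^1}\to0$ and each $(1-Q_j)P$ is continuous.
\end{lemma}
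\begin{proof}
Let $\langle t\rangle\in[-\frac12,\frac12)$ be congruent to $t$ modulo $1$, and let $D(y)$ be the third smallest of the numbers $|\langle y_i\rangle|$. Then $D$ is $1$-Lipschitz, and $\{D<r\}$ has measure $O(r^3)$ in $\bT^N$. Hence $D^{-2}$ is integrable. With $T(t):=(-1)\vee t\wedge1$, put
\[
P_i(y):=\tfrac12T\big(\langle y_i\rangle/D(y)\big)-\langle y_i\rangle,
\]
where $T(t/0)$ means $1$ for $t\geq0$ and $-1$ for $t<0$. Then $|P_i|\leq\frac12$. Also $y_i+P_i(y)\in\bZ+\frac12$ unless $|\langle y_i\rangle|<D(y)$, which happens for at most two indices.

On $\{D>0\}$ we have $P_i\to0$ as $|\langle y_i\rangle|\to\frac12$. So $P$ is locally Lipschitz there, with $|\nabla P|\leq C/D$. Almost every line parallel to an axis misses $\{D=0\}$, and therefore $P_i\in H^1$. Finally, $Q_j:=0\vee(2-jD)\wedge1$ equals $1$ near $\{D=0\}$ and satisfies $\|Q_j\|_{H^1}^2=O(j^2j^{-3})$.
\end{proof}

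\subsection{Flattening}

This is the only step of the construction that uses the index. Call $v\in\sC^N$ \emph{$\varepsilon$-flat} if there are finitely many relatively compact open sets $V_a\subset E$ and $k$-planes $A_a\subset\bR^N$ such that the sets $v(\overline{V_a})$ are pairwise disjoint and
\[
v(\overline{V_a})\subset A_a,\qquad\Gamma(v)\Big(E\setminus\bigcup_aV_a\Big)<\varepsilon.
\]

\begin{lemma}\label{LM35}
If $N>k$ and $\varepsilon>0$, the $\varepsilon$-flat maps are dense in $\sB^N$.
\end{lemma}
\begin{proof}
Fix $u\in\sC^N$ and $0<\varepsilon'<\varepsilon/4$, and put $\nu:=\Gamma(u)$. We construct an $\varepsilon$-flat $v$ with $\|v-u\|^2<\varepsilon'$ and $\|v-u\|_\infty<\varepsilon'$. Choose $\eta\in(0,\frac12)$ with $2N\eta\,\nu(E)<\varepsilon'/8$, and a smooth $1$-periodic function $q$ with $q(t)=-t$ for $|t|\leq\frac12-\eta$. Then choose $0<\gamma<\varepsilon'/8$ with
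\[
2N\|q\|_{H^1}^2\,\gamma\,(\nu(E)+1)<\varepsilon'/4.
\]

The matrix $G:=(d\Gamma(u_i,u_j)/d\nu)_{i,j}$ lies $\nu$-a.e. in the compact set of non-negative definite matrices of trace $1$ and rank at most $k$. Hence, up to a $\nu$-null set, $E$ splits into finitely many Borel sets $B_i$, each with orthonormal vectors $e_{i1},\dots,e_{i,N-k}$ such that $e_{il}\cdot Ge_{il}\leq\gamma$ on $B_i$. Take compact sets $K_i\subset B_i$ with $\nu(E\setminus\bigcup_iK_i)\leq\gamma$. Take cut-offs $\theta_i$ with disjoint supports such that $\theta_i=1$ on an open set $U_i\supset K_i$. For each $l$ we then have
\begin{equation}\label{eq:33}
\sum_i\int\theta_i^2\,d\Gamma(e_{il}\cdot u)\leq\gamma\,\nu(E)+\gamma.
\end{equation}

Let the $z_{il}$ be independent and uniform on $[0,1]$. Put
\[
y_{il}:=e_{il}\cdot u/\delta+z_{il},\qquad v:=u+\sum_{i,l}\delta\,\theta_i\,q(y_{il})\,e_{il}\in\sC^N.
\]
The strongly local energies of the terms of this sum add up, by orthogonality and disjointness of supports. The mean jump energy of each term tends to $0$ with $\delta$, by \eqref{eq:32}. So \eqref{eq:31} and \eqref{eq:33} allow us to fix $\delta$ so small that $\mathbf E\|v-u\|^2<\varepsilon'/4$, and also $\|v-u\|_\infty<\varepsilon'$ for all values of the $z_{il}$.

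Consider the sets
\begin{align*}
O_i&:=\{x\in U_i:\dist(y_{il}(x),\bZ)<\tfrac12-\eta\text{ for all }l\},\\
\Lambda_i&:=\{y\in\bR^N:e_{il}\cdot y\in\delta(\bZ-z_{il})\text{ for all }l\}.
\end{align*}
The set $O_i$ is open, and $\Lambda_i$ is a discrete union of parallel $k$-planes. By the choice of $q$ we have $v(O_i)\subset\Lambda_i$. Moreover
\[
\mathbf E\,\nu\Big(E\setminus\bigcup_iO_i\Big)\leq\gamma+2N\eta\,\nu(E)<\varepsilon'/4.
\]
Let $O_i':=O_i\setminus v^{-1}(\bigcup_{i'\neq i}\Lambda_{i'})$. For $i'\neq i$, the set $\Lambda_{i'}$ is independent of $O_i$ and $v|_{O_i}$. Since $N>k$, it contains a given point with probability zero. By Fubini's theorem, $\nu(O_i\setminus O_i')=0$ almost surely. By Markov's inequality we can now fix the $z_{il}$ so that
\[
\|v-u\|^2<\varepsilon',\qquad\nu\Big(E\setminus\bigcup_iO_i'\Big)<\varepsilon'.
\]

The sets $O_i'\cap v^{-1}(A)$, where $A$ is one of the planes making up $\Lambda_i$, are open and have pairwise disjoint images under $v$. Only finitely many are non-empty, since $v$ is bounded. In each of them choose an open set $V_a$ whose closure is compact and still contained in it, in such a way that $\nu(E\setminus\bigcup_aV_a)<\varepsilon'$. Since $\Gamma(v)\leq2\nu+2\Gamma(v-u)$, we obtain $\Gamma(v)(E\setminus\bigcup_aV_a)<4\varepsilon'<\varepsilon$.
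\end{proof}

\subsection{Maps with thin range}

Call a map $g:E_\partial\to\bR^N$ with $g(\partial)=0$ \emph{thin} if its range is covered by finitely many compact sets $C_a$, each contained in a translate of a linear subspace $L_a$, such that
\[
L_a+L_b\neq\bR^N\quad\text{whenever }C_a\cap C_b\neq\emptyset.
\]

\begin{lemma}\label{LM36}
Let $g$ be thin and $\varphi\in\sC$. There is a unit vector $e$ such that, for every small $\tau>0$,
\[
\varphi=f(g+\tau\varphi e)\quad\text{on }E_\partial
\]
for some Lipschitz function $f$ on $\bR^N$ with $f(0)=0$.
\end{lemma}
\begin{proof}
Choose $e$ outside those finitely many spaces $L_a+L_b$ that are proper. We claim that there are constants $M,t_0>0$ such that
\begin{equation}\label{eq:34}
|t|\leq M|y-y'+te|\quad\text{for all }a,b,\ y\in C_a,\ y'\in C_b,\ |t|\leq t_0.
\end{equation}
If $C_a$ and $C_b$ are disjoint, this holds with $M=1$ and $t_0=\frac12\dist(C_a,C_b)$. If they meet, then $y-y'\in L_a+L_b$. A linear functional that vanishes on $L_a+L_b$ and equals $1$ at $e$ then takes the value $t$ at $y-y'+te$. This proves \eqref{eq:34}.

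For small $\tau$ it follows that $\tau|\Delta\varphi|\leq M|\Delta(g+\tau\varphi e)|$ everywhere. Thus $\varphi$ is a Lipschitz function of $g+\tau\varphi e$, and this function extends to a Lipschitz function $f$ on $\bR^N$. Evaluation at $\partial$ gives $f(0)=0$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Proposition~\ref{PRO32}]
Consider the following subsets of $\sB^N$:
\[
\mathscr G(\varphi,c):=\{u:\dist(\varphi,\sF[u])<c\},\qquad
\mathscr I(K,K'):=\{u:u(K)\cap u(K')=\emptyset\}.
\]
Here $\varphi\in\sC$, $c>0$, and $K\subset E$, $K'\subset E_\partial$ are disjoint compact sets. The first set is open by Lemma~\ref{LM21}, and the second is clearly open. Countably many conditions of the first kind force $\sF[u]=\sF$. Countably many of the second kind force injectivity on $E_\partial$. By Baire's theorem it suffices to prove that each of these sets is dense, under the respective hypothesis on $N$.

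Fix $\varepsilon>0$ and an $\varepsilon$-flat map $v$, with its sets $V_a$ and planes $A_a$. By Lemma~\ref{LM35}, it is enough to find a member of the set in question within distance $C\sqrt\varepsilon$ of $v$, where $C$ depends only on $N$. Fix $0<r<\sqrt\varepsilon$ such that the closed $r$-neighbourhoods $R_a$ of the sets $v(\overline{V_a})$ are pairwise disjoint.

\emph{Step 1: collapsing the part that is not flat.} Choose a cut-off $\zeta$ supported in $\bigcup_aV_a$ with $\Gamma(v)(\zeta\neq1)<\varepsilon$. Choose a cut-off $\theta_0$ equal to $1$ near $\supp v\cup\bigcup_a\overline{V_a}$. Then $\theta:=\theta_0-\zeta$ is a cut-off, and $\int\theta^2d\Gamma(v)<\varepsilon$. With $P$ from Lemma~\ref{LM34}, define at every point of $E_\partial$
\[
p:=v+\delta P(v/\delta+z),\qquad g:=(1-\theta)v+\theta p.
\]
Since $v$ is bounded, the range of $p$ is covered by finitely many $2$-planes $\Pi$. By Lemma~\ref{LM33} we can fix $\delta<r/\sqrt N$ so small that, for $z$ in a set of positive measure, $g$ represents an element of $\sF^N$ and
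\begin{equation}\label{eq:35}
\|g-v\|^2<3\|P\|_{H^1}^2\,\varepsilon,\qquad\sup|g-v|<r.
\end{equation}

\emph{Step 2: restoring continuity.} Let $\theta_1$ be a cut-off equal to $1$ on $\supp\theta_0$, and put $\chi_j:=\theta_1Q_j(v/\delta+z)$. As $\delta$ is now fixed, Lemma~\ref{LM33} gives $\int\|\chi_j\|^2dz\to0$. After passing to a subsequence, we fix $z$ such that \eqref{eq:35} holds, all $\chi_j$ belong to $\sC$, and $\|\chi_j\|\to0$. For any $w\in\sC^N$ with $\|w-v\|_\infty<r$, put
\[
g_j^w:=(1-\chi_j)g+\chi_jw=(1-\chi_j)v+\chi_jw+\delta\,\theta\cdot\big((1-Q_j)P\big)(v/\delta+z).
\]
The last expression is continuous with compact support, so $g_j^w\in\sC^N$. The pairs $(\chi_j,w-g)$ are uniformly bounded and converge to $(0,w-g)$ in $\sF^{1+N}$. Lemma~\ref{LM21}(2) therefore gives $\chi_j(w-g)\to0$. Thus
\begin{equation}\label{eq:36}
\|g_j^w-g\|\to0,\qquad\|g_j^w-v\|_\infty<r.
\end{equation}

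\emph{Step 3: counting dimensions.} Let $m\geq0$ be an integer. Suppose that a bounded map vanishes at $\partial$ and takes its values in finitely many sets of the forms
\begin{equation}\label{eq:37}
\aff(A_a\cup\Pi)\cap R_a\qquad\text{and}\qquad\aff(B\cup\Pi),\quad B\text{ an $m$-plane}.
\end{equation}
We claim that it is thin if $N\geq m+\max(m,k)+7$. Intersect the sets with a large closed ball, and use the direction spaces of the displayed affine hulls. Two sets of the first form can meet only if they have the same $a$, and then the sum of their direction spaces has dimension at most $k+6$. For one set of each form this dimension is at most $(k+3)+(m+3)$. For two sets of the second form it is at most $2(m+3)$. All three numbers are less than $N$, which proves the claim.

\emph{Step 4: proof of (1).} If $x\in\supp\zeta$, then $x\in V_a$ for some $a$, and $g(x)$ lies in a set of the first form in \eqref{eq:37}. If $x\notin\supp\zeta$, then $\theta(x)=1$ or $v(x)=0$, so $g(x)\in\aff(\{0\}\cup\Pi)$ for some $\Pi$. By Step 3 with $m=0$, the map $g$ is thin.

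Lemmas~\ref{LM36} and \ref{LM21}(1) give $\varphi\in\sF[g+\tau\varphi e]$ for small $\tau$. By \eqref{eq:36} and Lemma~\ref{LM21}(2), $g_j^v+\tau\varphi e\in\mathscr G(\varphi,c)$ for large $j$. By \eqref{eq:35} and \eqref{eq:36}, this map is within $C\sqrt\varepsilon$ of $v$ in $\sB^N$ if $\tau$ is small and $j$ is large.

\emph{Step 5: proof of (2).} The compact metrizable space $E_\partial$ has dimension $n$; see \cite{HW41}. So it has finite open covers $\{W_l\}$ of arbitrarily small mesh in which no point belongs to more than $n+1$ sets. Take points $x_l\in W_l$ and a subordinate partition of unity $\psi_l\in\sC+\bR$. Such a partition is obtained by taking cut-offs (or one minus a cut-off when $\partial\in W_l$) and dividing by their sum. Put $w:=\sum_l\psi_l\,v(x_l)$. Its range is covered by finitely many $n$-planes $B$. If the mesh is small, then
\begin{itemize}
\item[(a)] $\|w-v\|_\infty<r$;
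\item[(b)] $w=0$ wherever $\theta_0\neq1$, and in particular $w\in\sC^N$;
\item[(c)] $w(x)\in A_a$ for $x$ in the compact set $\supp\zeta\cap V_a$, because every $x_l$ with $\psi_l(x)>0$ lies in $V_a$.
\end{itemize}

Now $g_j^w(x)$ is a convex combination of $v(x)$, $p(x)$ and $w(x)$. If $x\in\supp\zeta$, it lies in a set of the first form in \eqref{eq:37}, by (c) and \eqref{eq:36}. If $x\notin\supp\zeta$, then either $\theta(x)=1$ and $v(x)$ has weight zero, or $v(x)=w(x)=0$. In both cases $g_j^w(x)\in\aff(B\cup\Pi)$ for some $B$ and $\Pi$. By Step 3 with $m=n$, the map $g_j^w$ is thin.

Let $\varphi$ be a cut-off equal to $1$ on $K$ and to $0$ on $K'$. By Lemma~\ref{LM36}, $\varphi$ is a function of $g_j^w+\tau\varphi e$ for small $\tau$, so this map belongs to $\mathscr I(K,K')$. It is within $C\sqrt\varepsilon$ of $v$ if we first take $j$ large and then $\tau$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM31}]
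By \eqref{eq:22} and Lemma~\ref{LM23}, a Euclidean form in $\bR^N$ has index at most $N$. A subset of $\bR^N$ has dimension at most $N$. This proves all the necessity statements.

Let $N\geq k+7$, and take $u\in\sB^N$ with $\sF[u]=\sF$. Every element of $\sF$ then vanishes a.e. on $\{u=0\}$, so this set is $\fm$-null. On its complement put $\bs:=u/|u|^2$. The sets $\{|\bs|\leq R\}=\{|u|\geq1/R\}$ are compact, so $\widehat\fm:=\fm\circ\bs^{-1}$ is a Radon measure on $\bR^N$. Let $\widehat E$ be its support. Since $u$ is bounded,
\[
\{f\circ\bs:f\in C_c^\infty(\bR^N)\}=\{f(u):f\in C_c^\infty(\bR^N\setminus\{0\})\},
\]
and this space is dense in $\sF$. Hence the isometry $f\mapsto f\circ\bs$ from $L^2(\widehat E,\widehat\fm)$ to $L^2(E,\fm)$ is onto. It preserves products, truncations and $L^\infty$-norms. Pulling $(\sE,\sF)$ back by it gives a Dirichlet form on $\widehat E$ with core $C_c^\infty(\bR^N)|_{\widehat E}$, which is a Euclidean regular representation.

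If $N\geq n+\max(n,k)+7$, we may take $u$ in both residual sets of Proposition~\ref{PRO32}. Then $u\neq0$ on $E$, and $\bs$ is continuous, injective and proper. So it is a homeomorphism onto a closed set, and hence a scale function.
\end{proof}

\begin{remark}
We do not claim that the constant $7$ is optimal. The bound in (1) is sharp up to this additive constant. So is the bound $2n+7$ in (2) when $k\leq n$, since there are $n$-dimensional compact polyhedra that do not embed in $\bR^{2n}$, and each carries the zero form.
\end{remark}

\section{Regular subspaces and their scale functions}\label{SEC4}

\subsection{Characterization}

A \emph{regular subspace} of $(\sE,\sF)$ is a subspace $\sF'\subset\sF$ such that $(\sE,\sF')$ is a regular Dirichlet form on $L^2(E,\fm)$. It is \emph{proper} if $\sF'\neq\sF$. All our constructions rest on the following standard observation.

\begin{lemma}\label{LM41}
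Let $\sA\subset\sC$ separate the points of $E_\partial$. Suppose that $f(u)\in\sA$ whenever $M\geq1$, $u\in\sA^M$, $f\in C^\infty(\bR^M)$ and $f(0)=0$. Then the closure of $\sA$ in $\sF$ is a regular subspace.
\end{lemma}
\begin{proof}
The family $\sA$ is an algebra, and it is uniformly dense in $C_\infty(E)$ by the Stone--Weierstrass theorem. Composing with smooth functions that vanish near $0$, we can approximate any member of $C_c(E)$ within its support. So $\sA$ is also dense in $L^2(E,\fm)$. The form $(\sE,\sA)$ is closable and Markovian, and its closure is a Dirichlet form by \cite[Theorem~3.1.1]{FOT11}.
\end{proof}

Let $\mathbf S_N$ be the set of homeomorphisms of $E$ onto closed subsets of $\bR^N$ whose components belong to $\sF_{\rm loc}$. For $\bs\in\mathbf S_N$ and $f\in C_c^\infty(\bR^N)$ we have $f\circ\bs\in\sC$. Indeed $f\circ\bs=\theta f(u)$, where $\theta$ is a cut-off equal to $1$ on $\supp(f\circ\bs)$, and $u\in\sF^N$ is bounded and agrees with $\bs$ near $\supp\theta$. Define
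\[
\sF^{(\bs)}:=\text{the closure in $\sF$ of }\{f\circ\bs:f\in C_c^\infty(\bR^N)\}.
\]

\begin{theorem}\label{THM42}
Let $(\sE,\sF)$ have index $k<\infty$, let $n=\dim E<\infty$, and let $N\geq n+\max(n,k)+7$. Then the regular subspaces of $(\sE,\sF)$ are exactly the spaces $\sF^{(\bs)}$ with $\bs\in\mathbf S_N$.
\end{theorem}
\begin{proof}
Each $\sF^{(\bs)}$ is a regular subspace by Lemma~\ref{LM41}. Conversely, let $\sF'$ be a regular subspace. By uniqueness of the Beurling--Deny decomposition, its strongly local part is the restriction of the strongly local part $\sE^{(c)}$ of $\sE$; see also \cite{LY15}. The identity
\[
\int\varphi\,d\Gamma(u)=\sE^{(c)}(u\varphi,u)-\tfrac12\sE^{(c)}(u^2,\varphi),\qquad u,\varphi\in\sF'\cap C_c(E),
\]
shows that the two forms have the same energy measures on $\sF'\cap C_c(E)$. By Lemma~\ref{LM23}, the index of $(\sE,\sF')$ is at most $k$. Theorem~\ref{THM31}(2) gives a scale function $\bs$ of $(\sE,\sF')$ with $N$ components. These components lie in $\sF'_{\rm loc}\subset\sF_{\rm loc}$, and $\sF'=\sF^{(\bs)}$.
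\end{proof}

The form of a symmetric L\'evy process on $\bR^d$ has core $C_c^\infty(\bR^d)$, so its index is at most $d$. This gives the following.

\begin{corollary}\label{COR43}
The regular subspaces of a symmetric L\'evy process on $\bR^d$ are the spaces $\sF^{(\bs)}$ with $\bs\in\mathbf S_{2d+7}$. In particular, the regular subspaces of Brownian motion are the closures in $H^1(\bR^d)$ of
\[
\{f\circ\bs:f\in C_c^\infty(\bR^{2d+7})\},
\]
where $\bs:\bR^d\to\bR^{2d+7}$ is continuous, injective, proper and of class $H^1_{\rm loc}$.
\end{corollary}

\begin{remark}
As in \cite[Theorem~1.2]{QYZ22}, different scales may give the same subspace. We have no counterpart of the normalization $\bs'\in\{0,1\}$ of \cite{FFY05}.
\end{remark}

\subsection{Homeomorphisms do not suffice}

We now show that for $d\geq3$ the extra components in Corollary~\ref{COR43} cannot all be dropped. The obstruction is that no homeomorphism can make a wild Cantor set too small. Semmes \cite{Se96} used this phenomenon to rule out quasisymmetric parametrizations.

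\begin{theorem}\label{THM45}
For every $d\geq3$, Brownian motion on $\bR^d$ has a regular subspace $\sF'$ such that no continuous injective map $\bR^d\to\bR^d$ has all its components in $\sF'_{\rm loc}$.
\end{theorem}
\begin{proof}
By Antoine \cite{A21} for $d=3$ and Blankinship \cite{B51} for $d>3$, there is a Cantor set $Z\subset\bR^d$ whose complement is not simply connected.

Enumerate the pairs $(B_j,B_j')$, $j\geq1$, of rational open balls with $\overline{B_j}\subset B_j'$. Some relatively open and closed subset of $Z$ lies between $Z\cap\overline{B_j}$ and $Z\cap B_j'$. Hence there is $h_j\in C_c^\infty(B_j')$ with $0\leq h_j\leq1$ and $h_j=1$ on $\overline{B_j}$, which takes only the values $0$ and $1$ within some distance $r_j\in(0,1)$ of $Z$. Choose a level $c\in(0,1)$ with $|\{h_j=c\}|=0$. Compose $h_j$ with a smooth function that rises from $0$ to $1$ in a short interval around $c$. If the interval is short enough, the result $\varphi_j$ satisfies
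\[
|G_j|\leq2^{-j}r_j^{4d},\qquad\dist(G_j,Z)\geq r_j,\qquad\text{where }G_j:=\{\nabla\varphi_j\neq0\}.
\]
With $G:=\bigcup_jG_j$, it follows that
\begin{equation}\label{eq:41}
|G\cap B(z,r)|\leq r^{4d},\qquad z\in Z,\ r>0.
\end{equation}
Let $\sF'$ be the closure in $H^1(\bR^d)$ of $\{u\in C_c^\infty(\bR^d):\nabla u=0\text{ off }G\}$. This family contains every $\varphi_j$, so $\sF'$ is a regular subspace by Lemma~\ref{LM41}.

Let $u\in\sF'_{\rm loc}$ be continuous, and write $u_{z,r}$ for its mean over $B(z,r)$. We have $\nabla u=0$ a.e. off $G$. For $z\in Z$ and $r\leq1$, the $L^1$ Poincar\'e inequality, the Cauchy--Schwarz inequality and \eqref{eq:41} give
\[
r^{-d}\int_{B(z,r)}|u-u_{z,r}|\,dx\leq Cr^{1-d}\int_{G\cap B(z,r)}|\nabla u|\,dx\leq C_u\,r^{d+1}.
\]
Summing over dyadic radii yields $|u(z)-u_{z,r}|\leq C_ur^{d+1}$. For $z,z'\in Z$ with $r=|z-z'|\leq\frac12$, we compare the means over $B(z',r)\subset B(z,2r)$ and obtain
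\begin{equation}\label{eq:42}
|u(z)-u(z')|\leq C_u|z-z'|^{d+1}.
\end{equation}

Suppose that $\bs:\bR^d\to\bR^d$ is continuous and injective, with components in $\sF'_{\rm loc}$. By \eqref{eq:42}, $\bs(Z)$ is covered by $O(r^{-d})$ sets of diameter $O(r^{d+1})$. So its one-dimensional Hausdorff measure is zero. By invariance of domain, $\bs$ is a homeomorphism onto a simply connected open set $\Omega$.

A polygonal loop in $\Omega\setminus\bs(Z)$ bounds a piecewise linear singular disc in $\Omega$. Each triangle of this disc lies in a two-dimensional plane. The projection of $\bs(Z)$ onto the orthogonal complement of that plane is Lebesgue null, because $d-2\geq1$. Hence almost every small translate of the disc misses $\bs(Z)$, and the loop is contractible in $\Omega\setminus\bs(Z)$. This set is homeomorphic to $\bR^d\setminus Z$, which contradicts the choice of $Z$.
\end{proof}

The least number of components needed in Corollary~\ref{COR43} is not determined here.

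\section{Existence of proper regular subspaces}\label{SEC5}

\subsection{Forms with a strongly local part}

The Cantor-type scales of \cite{FFY05} can be used on any state space.

\begin{proposition}\label{PRO51}
Every regular Dirichlet form with a non-zero strongly local part has a proper regular subspace.
\end{proposition}
\begin{proof}
Take $v\in\sF$ with $\nu:=\Gamma(v)\neq0$, and a sequence $u_j\in\sC$, $j\geq1$, that separates the points of $E_\partial$. Surround a dense sequence of non-atoms of $\nu\circ u_j^{-1}$ by short intervals. This gives a dense open set $G_j\subset\bR$ with $\nu(u_j\in G_j)<2^{-j-1}\nu(E)$. Let $\sigma_j$ be smooth, with $\sigma_j(0)=0$, $\sigma_j'>0$ on $G_j$ and $\sigma_j'=0$ elsewhere. It is strictly increasing, so the functions $\sigma_j(u_j)$ still separate points.

By Lemma~\ref{LM41}, the smooth functions of finitely many $\sigma_j(u_j)$ generate a regular subspace $\sF'$. Let $B:=\bigcap_j\{u_j\notin G_j\}$. By \eqref{eq:22} and approximation, $\Gamma(u)(B)=0$ for all $u\in\sF'$. Since $\nu(B)>0$, we have $v\notin\sF'$.
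\end{proof}

\subsection{L\'evy processes}

Let $X$ be a symmetric L\'evy process on $\bR^d$ with exponent
\[
\psi(\xi)=\tfrac12\xi\cdot A\xi+\int(1-\cos\xi\cdot y)\,\Lambda(dy).
\]
With the unitary Fourier transform, $\sF$ consists of the $u\in L^2$ for which $\|u\|^2=\int(1+\psi)|\widehat u|^2d\xi$ is finite. Since $\sqrt\psi$ is subadditive and $\psi$ grows at most quadratically,
\begin{equation}\label{eq:51}
1+\psi(\xi+\eta)\leq C(1+|\eta|^2)(1+\psi(\xi)).
\end{equation}

\begin{theorem}\label{THM52}
The process $X$ has no proper regular subspace if and only if either it is compound Poisson (possibly constant), or $d=1$ and its paths have bounded variation.
\end{theorem}

The new part is $d\geq2$. The compound Poisson case is in \cite{LY15}. For $d=1$, the link with bounded variation and the erasing of excursions used below come from \cite{QYZ22}. We prove all cases for completeness.

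For $b\in C_c^\infty(\bR^d)$, let $\|b\|_*$ be the norm on $\sF$ of the functional $u\mapsto\int u\,\partial_1b\,dx$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:52}
\|b\|_*^2\leq\int\frac{|\widehat{\partial_1b}|^2}{1+\psi}\,d\xi.
\end{equation}
The next lemma cuts the support of $b$ at a small cost in this norm.

\begin{lemma}\label{LM53}
Assume that $X$ is not compound Poisson, and that it has unbounded variation if $d=1$. Let $b\in C_c^\infty(\bR^d)$, let $I\subset\bR$ be a bounded open interval, and let $\varepsilon>0$. Then there are $\widetilde b\in C_c^\infty(\bR^d)$ and $v\in C^\infty(\bR^d)$ such that
\[
\supp\widetilde b\subset\supp b,\qquad\|\widetilde b-b\|_*<\varepsilon,\qquad\partial_1v=0\text{ on }\supp\widetilde b,
\]
and such that $v=0$ for $x_1\leq\inf I$ and $v=1$ for $x_1\geq\sup I$.
\end{lemma}
\begin{proof}
\emph{The case $d\geq2$.} Some coordinate of $X$ is not compound Poisson. We number the coordinates, once and for all, so that it is the second. Its law at each positive time has no atoms \cite[Theorem~27.4]{Sa99}. Hence $\lambda\mapsto(1+\psi(\lambda e_2))^{-1}$ is the characteristic function of a symmetric law without atoms, and its mean value is zero. By the Cauchy--Schwarz inequality,
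\begin{equation}\label{eq:53}
\lim_{L\to\infty}\frac1L\int_0^L(1+\psi(l\lambda e_2))^{-1/2}\,d\lambda=0,\qquad l\in\bZ\setminus\{0\}.
\end{equation}

Write $I=(c-2r,c+2r)$. Let $\kappa_0\geq0$ be smooth, equal to $0$ on $[-r/4,r/4]$ and to $1$ outside $(-r/2,r/2)$. Let $\kappa(t,\vartheta)$ be $\kappa_0(t-c-r\sin\vartheta)$ divided by its mean over $\vartheta\in[0,2\pi]$; this mean is positive for every $t$. Let $\sigma$ be smooth, equal to $0$ on $(-\infty,-r/8]$ and to $1$ on $[r/8,\infty)$. Put
\[
\widetilde b(x):=b(x)\,\kappa(x_1,\lambda x_2),\qquad v(x):=\sigma(x_1-c-r\sin\lambda x_2).
\]
For every $\lambda$, all the assertions hold except possibly the bound on $\|\widetilde b-b\|_*$.

Since $\kappa-1$ is smooth and has mean zero in $\vartheta$, its Fourier series gives
\[
\partial_1(\widetilde b-b)(x)=\sum_{l\neq0}H_l(x)e^{il\lambda x_2},\qquad\sum_{l\neq0}\|H_l\|_{H^1}<\infty,
\]
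where the $H_l\in C_c^\infty(\bR^d)$ do not depend on $\lambda$. By \eqref{eq:52} and \eqref{eq:51},
\[
\|\widetilde b-b\|_*\leq\sum_{l\neq0}\Big(\int\frac{|\widehat{H_l}(\xi)|^2\,d\xi}{1+\psi(\xi+l\lambda e_2)}\Big)^{1/2}\leq C\sum_{l\neq0}\frac{\|H_l\|_{H^1}}{(1+\psi(l\lambda e_2))^{1/2}}.
\]
By \eqref{eq:53} and dominated convergence, the right side has mean value zero in $\lambda$. So it is less than $\varepsilon$ for some $\lambda$.

\emph{The case $d=1$.} It suffices to make $\widetilde b$ vanish near one point of $I$, since $v$ can then make its step there. If $I\not\subset\supp b$, take $\widetilde b=b$. Otherwise fix $a\in I$, and put
\[
\omega(\xi):=\frac{1+\xi^2}{1+\psi(\xi)},\qquad\|h\|_\omega^2:=\int\omega\,|\widehat h|^2d\xi\geq\|h\|_*^2.
\]
We have $\int\omega^{-1}d\xi=\infty$. This is clear if $A>0$. If $A=0$, the integral equals $\pi+\pi\int(1-e^{-|y|})\Lambda(dy)$, which is infinite because $X$ has unbounded variation.

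A linear functional on $C_c^\infty(\bR)$ that is continuous for $\|\cdot\|_\omega$ is a distribution $S$ with $\int|\widehat S|^2\omega^{-1}d\xi<\infty$. If $S$ is supported at $a$, then $|\widehat S|$ is the modulus of a polynomial, which forces $S=0$. By the Hahn--Banach theorem, there are $h_j\in C_c^\infty(\bR\setminus\{a\})$ with $\|h_j-b\|_\omega\to0$. Take $\beta\in C_c^\infty(I)$ equal to $1$ near $a$. By \eqref{eq:51} we have $\omega(\xi+\eta)\leq C(1+\eta^2)^2\omega(\xi)$, so multiplication by $\beta$ is bounded for $\|\cdot\|_\omega$. Thus $\widetilde b:=b+\beta(h_j-b)$ has the required properties for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM52}]
Suppose first that Lemma~\ref{LM53} applies. Start from some $b_0$ with $\|b_0\|_*=1$, and apply the lemma successively to all intervals $I_j$, $j\geq1$, with rational endpoints. We get functions $b_j$ and $v_j$ such that the supports of the $b_j$ decrease and $\|b_j-b_{j-1}\|_*<2^{-j-1}$. The functionals $u\mapsto\int u\,\partial_1b_j\,dx$ converge to a bounded functional $T\neq0$ on $\sF$. Integration by parts shows that $T$ vanishes on
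\[
\sA:=\{u\in C_c^\infty(\bR^d):\partial_1u=0\text{ on }\supp b_j\text{ for some }j\}.
\]
This family is stable under smooth compositions. Given $x\neq x'$, take $\beta\in C_c^\infty(\bR^d)$ equal to $1$ near $\supp b_0\cup\{x,x'\}$. Then $\sA$ contains $\beta$, all the $\beta v_j$, and the products of $\beta$ with the coordinate functions other than the first. These functions separate $x$ from $\partial$ and from $x'$. By Lemma~\ref{LM41}, the closure of $\sA$ is a regular subspace. It is proper because $T\neq0$.

If $X$ is compound Poisson, then $\|\cdot\|$ is equivalent to the $L^2$-norm. A regular subspace is then closed and dense in $L^2$, so it equals $\sF$.

Finally let $d=1$, $A=0$ and $\int(|y|\wedge1)\Lambda(dy)<\infty$, and let $\sF'$ be a regular subspace. Fix $a\in\bR$ and $0<\rho<1$. Take a cut-off $g\in\sF'$ equal to $1$ on $[a,a+1]$ and supported in $[a-\rho,a+1+\rho]$. Let $g^*(x)$ be the minimum of $g$ over the closed interval with endpoints $a$ and $x$. Then $g^*$ is continuous, has total variation $2$, and is supported in an interval of length $3$. Hence
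\begin{equation}\label{eq:54}
\sE(g^*,g^*)\leq\frac12\iint|g^*(x+y)-g^*(x)|\,dx\,\Lambda(dy)\leq\int(|y|\wedge3)\,\Lambda(dy),
\end{equation}
and so $h:=g-g^*$ belongs to $\sF$.

On each component $U$ of $\{h>0\}$, the function $g^*$ equals a constant $c_U\geq0$. For $\varepsilon>0$, the compact set $\{h\geq\varepsilon\}$ meets only finitely many components. Therefore $(h-\varepsilon)^+$ is a finite sum of functions $\theta_U(g-c_U-\varepsilon)^+$, where $\theta_U\in\sF'$ is a cut-off supported in $U$ and equal to $1$ on $U\cap\{h\geq\varepsilon\}$. Thus $(h-\varepsilon)^+\in\sF'$. Letting $\varepsilon\to0$ gives $h\in\sF'$, and hence $g^*\in\sF'$.

The bound \eqref{eq:54} does not depend on $\rho$, so letting $\rho\to0$ gives $1_{[a,a+1]}\in\sF'$. If $u\in\sF$ is $\sE_1$-orthogonal to all these indicators, then $(1+\psi)\,\widehat u\,\overline{\widehat{1_{[0,1]}}}=0$ a.e., whence $u=0$. Therefore $\sF'=\sF$.
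\end{proof}

\section{Examples}\label{SEC6}

\subsection{Diffusions on fractals}
Brownian motion on the standard Sierpi\'nski carpet has index $1$ by \cite{H13b}, and the carpet has topological dimension $1$. By Theorem~\ref{THM31}, the carpet can be embedded in $\bR^9$ so that this Dirichlet form becomes the closure of $\sum_{i,j}\int\partial_if\,\partial_jf\,d\nu_{ij}$ on smooth functions. The index is finite on all generalized carpets \cite{H13b}, so they all have scale functions. Further bounds on the index, such as those of \cite{CM26}, yield Euclidean representations in the same way.

\subsection{Processes on the infinite-dimensional torus}
Let $E=\bT^\infty$ with its Haar measure. If the coordinates move as independent Brownian motions, the index is infinite and there is no Euclidean representation. If they move as independent symmetric $\alpha$-stable processes with $\alpha<2$, the index is $0$. This form has a Euclidean representation in $\bR^7$, as does every regular pure jump form. It has no scale function, because $\dim E=\infty$. So the two parts of Theorem~\ref{THM31} describe different classes.

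\subsection{Stable processes}
For $0<\alpha\leq2$, the regular subspaces of $H^{\alpha/2}(\bR^d)$ are the spaces generated by proper embeddings $\bR^d\to\bR^{2d+7}$ of class $H^{\alpha/2}_{\rm loc}$. When $d=1$, proper subspaces exist exactly for $\alpha\geq1$, as found in \cite{QYZ22}. When $d\geq2$, they exist for every $\alpha$. The proof of Lemma~\ref{LM53} explains the difference: a point cuts the line at a fixed cost when $\alpha<1$, whereas a separating surface can be made as costly as we like by corrugating it.

\appendix
\section{Proof of Lemma~\ref{LM33}}\label{APPA}

\begin{proof}[Proof of Lemma~\ref{LM33}]
Suppose first that $Q$ is smooth, and write $Y:=u/\delta+z$. Then $h_z$ is a smooth function of the bounded map $(\theta,u)$, and this function vanishes at the origin. So $h_z\in\sC$, and the chain rule gives
\[
\Gamma(h_z)\leq2\theta^2|\nabla Q(Y)|^2\,\Gamma(u)+2\delta^2Q(Y)^2\,\Gamma(\theta).
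\]
For fixed $x$, the point $Y(x)$ is uniformly distributed on $\bT^M$ when $z$ is. Integration in $z$ therefore gives \eqref{eq:31}.

For $x,y\in E_\partial$ we have
\[
|\Delta h_z(x,y)|^2\leq2\delta^2|Q(Y(x))-Q(Y(y))|^2+2\delta^2Q(Y(y))^2|\Delta\theta(x,y)|^2.
\]
Moreover, for $a,a'\in\bR^M$,
\[
\int_{\bT^M}|Q(a+z)-Q(a'+z)|^2\,dz\leq\big(|a-a'|^2\wedge4\big)\|Q\|_{H^1}^2.
\]
Integrating first in $z$ and then against $\bJ$ gives \eqref{eq:32}. Its right side tends to $0$ with $\delta$ by dominated convergence, since $\sJ(u)<\infty$.

For general $Q$, take smooth functions $Q^j\to Q$ in $H^1(\bT^M)$ and a.e. The two estimates, applied to differences, show that the corresponding maps $z\mapsto h^j_z$ form a Cauchy sequence in $L^2(\bT^M;\sF)$. Along a subsequence, $h_z^j$ converges in $\sF$ for a.e. $z$. By Fubini's theorem, $h_z^j\to h_z$ $\fm$-a.e. for a.e. $z$. So the limit is $h_z$, and both estimates pass to the limit.
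\end{proof}

\end{document}
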